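\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\bF}{\mathbf F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{A Cartesian Lax pair and Prym varieties for Euler's problem of two fixed centres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a Lax pair with spectral parameter for the problem of two fixed centres in any dimension. The first matrix is linear in the Cartesian momenta, and the second consists of the two Newtonian forces. In the planar problem the spectral curve is a smooth quartic, and the complex Liouville torus is isomorphic to its Prym variety. No single-valued Lax matrix with an irreducible spectral curve of smaller genus detects both angle variables. We also disprove a conjecture of Tsiganov on separated variables for this problem.
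\end{abstract}

\section{Introduction}

Euler \cite{eul} reduced the motion of a particle in the field of two fixed Newtonian centres to elliptic quadratures; modern accounts are given in \cite{bis16,wdr04}. The quadratures live on two different elliptic curves $E_+$ and $E_-$. For this reason the usual $2\times2$ Lax matrices of separable systems \cite{bd19,ee94}, which require one separation curve, do not apply directly.

Tsiganov \cite{ts22} intersected $E_\pm$ with a line and obtained from the intersection divisors $2\times2$ Lax matrices for the planar problem. The spectral curve of each of them is either $E_+$ or $E_-$, so its line bundle of eigenvectors records at most one of the two angle variables. The second matrix of each pair is expressed through the time derivatives of the entries of the first. He also used Jacobi's reduction of hyperelliptic integrals to pass to spectral curves of genus two, whose coefficients are multivalued functions of the integrals of motion. Finally, he conjectured that any two of the six intersection points give separated variables \cite[Proposition 1]{ts22}.

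Our aim is a single explicit Lax pair which carries the whole motion, in the plane and in space. Let $q,p$ be the position and momentum in $d$ dimensions, and let the centres be $\mp\kappa e$, where $e$ is the first basis vector. Put
\[
a=q+\kappa e,\qquad b=q-\kappa e,\qquad c=a-b,\qquad r_1=|a|,\qquad r_2=|b|.
\]
In the normalization of \cite{ts22} the Hamiltonian is
\[
H_1=\frac{|p|^2}{2}+\frac{\alpha}{2r_1}+\frac{\beta}{2r_2},
\]
and the equations of motion are
\begin{equation}\label{newton}
\dot q=p,\qquad \dot p=F_1+F_2,\qquad F_1=\frac{\alpha\,a}{2r_1^3},\qquad F_2=\frac{\beta\,b}{2r_2^3}.
\end{equation}
We assume throughout that $\kappa\alpha\beta\neq0$. For $d=3$ there are two more integrals, the component $J_1$ of $J=q\times p$ and
\[
H_2=|J|^2+\kappa^2p_1^2-\kappa q_1\Bigl(\frac{\alpha}{r_1}-\frac{\beta}{r_2}\Bigr).
\]
The planar problem is the case $q_3=p_3=0$, in which $J_1=0$.

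A bold letter denotes the image of a vector in a matrix representation of the Clifford algebra, so that $\mathbf{vw}+\mathbf{wv}=2\,v\cdot w$. For $d\le3$ we take
\begin{equation}\label{pauli}
\mathbf v=\begin{pmatrix}-v_3&v_1+iv_2\\ v_1-iv_2&v_3\end{pmatrix}.
\end{equation}

\begin{prop}\label{p-lax}
In any dimension, equations \eqref{newton} are equivalent to the Lax equation $\dot L=[L,M]$ with
\begin{equation}\label{lax}
L(\lambda)=\begin{pmatrix}
\bp&1-\dfrac{\alpha\,\bb}{\lambda r_1}\\[3mm]
\bc^{-1}\Bigl(\lambda+\dfrac{\beta\,\ba}{r_2}\Bigr)&-\bc^{-1}(\ba\bp-\bp\bb)
\end{pmatrix},\quad
M(\lambda)=\begin{pmatrix}0&-\dfrac{\bF_1\bc}{\lambda}\\[3mm] \bF_2&0\end{pmatrix}.
\end{equation}
For $d=2,3$ these are $4\times4$ matrices, and
\begin{equation}\label{char}
4\kappa^2\det(\mu-L)=4(\mu^2-2H_1)(\kappa^2\mu^2+2i\kappa J_1\mu-H_2)
-\frac{(\lambda^2-\alpha^2)(\lambda^2-\beta^2)}{\lambda^2}.
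\end{equation}
\end{prop}

We then prove the following.
\begin{itemize}
\item In space the general spectral curve has genus five, and the eigenvector map embeds the reduced level $E_+\times E_-$ in its Jacobian (Proposition \ref{p-space}).
\item In the plane the spectral curve reduces to a smooth quartic, and the eigenvector map is an isomorphism of the complex Liouville torus onto a translate of its Prym variety (Proposition \ref{p-plane}).
\item Genus three is optimal in the plane, for matrices of any size. In particular, the multivaluedness of the genus two curves in \cite{ts22} cannot be removed (Proposition \ref{p-min}).
\item The conjecture of \cite{ts22} fails for each of the fourteen new pairs of points. On a very general level, the elliptic coordinates are essentially the only algebraic separated variables (Proposition \ref{p-sep}).
\end{itemize}

Several related results are known for other systems. Lax matrices of size four for the H\'enon--Heiles and quartic potentials which separate on two elliptic curves were found in \cite{rgc93,bef95}. Prym varieties of genus three curves are familiar from the Manakov, Clebsch and Kowalevski tops \cite{brs89,ef14,hai83}. For the first two of these, Enolski and Fedorov \cite[Proposition 4.4]{ef14} excluded $2\times2$ Lax matrices with rational spectral invariants on six particular curves of genus two, leaving open the isogenies of higher degree. The planar form of \eqref{lax} has the cyclic shape of the Lax operators of the periodic two-dimensional Toda lattice \cite{mik79}. We know of no earlier occurrence of the pair \eqref{lax}.

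\section{Divisors and eigenvector maps}

Let $L(\lambda)$ be an $N\times N$ matrix, rational in $\lambda$, with irreducible characteristic polynomial, and let $\Gamma$ be the smooth compact model of its spectral curve. The Baker--Akhiezer vector, defined by $L\psi=\mu\psi$, is a map $\psi:\Gamma\to\mathbb P^{N-1}$. The line bundle $\mathcal E=\psi^*\mathcal O(1)$ is the class of the divisor of poles of $\psi$ under a general constant normalization. When the phase point runs over a level of the integrals, we obtain the \emph{eigenvector map} from this level to $\Pic\Gamma$, see \cite{aud96}. Its \emph{rank} is the dimension of its image, and is at most the genus of $\Gamma$.

A rational map between Abelian varieties is regular, and is a homomorphism followed by a translation \cite[Chapter 4]{bl04}. Hence, if a level is birational to an Abelian variety and the eigenvector map is injective on a dense open set, then this map is an embedding.

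The components of $\psi$ are sections of $\mathcal E$, and so define a map
\begin{equation}\label{comp}
\mathcal O_{\mathbb P^1}^{\,N}\longrightarrow\lambda_*\mathcal E.
\end{equation}
The next lemma is standard, compare \cite{be90}.

\begin{lemma}\label{l-rec}
The map \eqref{comp} is an isomorphism near every value of $\lambda$ at which $L$ is holomorphic and over which the spectral curve is smooth. Suppose that it is an isomorphism everywhere for two matrices with the same spectral curve. If their bundles $\mathcal E$ are isomorphic, then the matrices are conjugate by a constant matrix.
\end{lemma}

\begin{proof}
The cokernel of $\mu-L^{T}$ is a torsion-free sheaf of rank one on the spectral curve, with direct image $\mathcal O^N$. On a smooth curve it is a line bundle. It is dual to the kernel of $\mu-L$, so it equals $\mathcal E$, and its $N$ generators are the components of $\psi$. This gives the first statement. In the second, the components of $\psi$ and of $\psi'$ are two bases of $H^0(\mathcal E)$. Thus $\psi'=G\psi$ with $G$ constant, and $L'=GLG^{-1}$.
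\end{proof}

To exclude genus two we use the description of a reducible Jacobian by gluing two elliptic curves along their torsion, which we take from Frey and Kani \cite{fk91}.

\begin{lemma}\label{l-lat}
Let $\Gamma$ have genus two, and let $H_1(\Gamma,\mathbb Q)=V_+\oplus V_-$ be a sum of two Hodge structures of rank two. Then there is no symplectic automorphism $\gamma$ of $\Lambda=H_1(\Gamma,\mathbb Z)$ such that $\gamma V_+=V_+$, $\gamma^2=-1$ on $V_+$ and $\gamma=1$ on $V_-$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ exists. Then $V_+=\operatorname{im}(\gamma-1)$ and $V_-=\ker(\gamma-1)$ are orthogonal. Put $\Lambda_\pm=\Lambda\cap V_\pm$, and let $n>0$ be the intersection number of the vectors of an oriented basis of $\Lambda_+$. Since $\Lambda$ is unimodular and $\Lambda_+$ is primitive, the projection of $\Lambda$ to $V_+$ is the dual lattice $n^{-1}\Lambda_+$. Therefore
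\[
(\gamma-1)\,n^{-1}\Lambda_+=(\gamma-1)\Lambda\subset\Lambda_+ .
\]
The determinant of $\gamma-1$ on $V_+$ is $2$. So $n^2$ divides $2$, whence $n=1$ and $\Lambda=\Lambda_+\oplus\Lambda_-$. The Jacobian is then a product as a principally polarized variety. This contradicts the irreducibility of its theta divisor.
\end{proof}

Now let $A=E_+\times E_-$ be a product of non-isogenous elliptic curves with nonzero holomorphic differentials $\omega_\pm$. Put $\omega=\omega_++\omega_-$, and let $\mathcal Y\ne0$ be an invariant vector field with $\omega(\mathcal Y)=0$. By an algebraic function or form on $A$ we mean a rational one on a smooth projective surface $S$ with a generically finite map onto $A$. We omit pull-backs from the notation.

\begin{lemma}\label{l-abel}
\begin{itemize}
\item[(a)] An algebraic function annihilated by $\mathcal Y$ is constant. A closed algebraic $1$-form annihilating $\mathcal Y$ is a constant multiple of $\omega$.
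\item[(b)] Let $(f_1,f_2):S\to C_1\times C_2$ be a surjective map to a product of smooth compact curves. Let $\eta_k$ be nonzero meromorphic differentials on $C_k$ with $(\eta_1+\eta_2)(\mathcal Y)=0$. Then there are holomorphic differentials $\eta_{k\pm}$ on $C_k$ such that
\begin{equation}\label{split}
\omega_+=\eta_{1+}+\eta_{2+},\qquad \omega_-=\eta_{1-}+\eta_{2-}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) The only elliptic subgroups of $A$ are its factors, and $\mathcal Y$ is tangent to neither. Hence the orbits of $\mathcal Y$ are Zariski dense, and its rational first integrals are constant. The coefficients of the minimal polynomial of an algebraic first integral are rational first integrals, so it is constant too. A form annihilating $\mathcal Y$ equals $\rho\,\omega$ for some function $\rho$. If it is closed, then $d\rho\wedge\omega=0$, that is, $\mathcal Y\rho=0$.

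(b) By (a) we may assume that $\eta_1+\eta_2=\omega$. A pole of $\eta_1$ at a point $P$ would give a pole of $\omega$ along a curve of $S$ mapping onto $\{P\}\times C_2$. So $\eta_1$ is holomorphic, and likewise $\eta_2$. Consider the classes in $H^1(A,\mathbb Q)$ whose pull-backs to $S$ come from $C_1\times C_2$. They form a Hodge substructure whose complexification contains $\omega$. The only proper nonzero substructures are $H^1(E_+)$ and $H^1(E_-)$, so this one is all of $H^1(A,\mathbb Q)$. Taking its $(1,0)$-part gives \eqref{split}.
\end{proof}

\section{The problem of two fixed centres}

We work on the complex phase space with coordinates $q,p,r_1,r_2$, where $r_1^2=a\cdot a$, $r_2^2=b\cdot b$ and $r_1r_2\neq0$. Introduce the elliptic coordinates and their rescaled velocities,
\[
u_1=\frac{r_1+r_2}{2},\qquad u_2=\frac{r_1-r_2}{2},\qquad \nu_1=r_1r_2\,\dot u_1,\qquad \nu_2=-r_1r_2\,\dot u_2 .
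\]
Then
\begin{equation}\label{cart}
\kappa q_1=u_1u_2,\qquad \kappa^2(q_2^2+q_3^2)=(u_1^2-\kappa^2)(\kappa^2-u_2^2).
\end{equation}
By the classical separation of variables, on the level $H_1=h_1$, $H_2=h_2$, $J_1=j$ the points $P_1=(u_1,\nu_1)$ and $P_2=(u_2,\nu_2)$ lie, respectively, on the curves
\begin{equation}\label{epm}
E_\pm:\qquad \nu^2=(\chi^2-\kappa^2)\bigl(2h_1\chi^2-(\alpha\pm\beta)\chi-h_2\bigr)-\kappa^2j^2 .
\end{equation}
With $\omega_+=du_1/\nu_1$ and $\omega_-=du_2/\nu_2$, the motion obeys Abel's equations
\begin{equation}\label{abel}
\omega_++\omega_-=0,\qquad u_1^2\,\omega_++u_2^2\,\omega_-=dt .
\end{equation}
Thus the vector field on $E_+\times E_-$ is $(r_1r_2)^{-1}\mathcal Y$, with $\mathcal Y$ invariant.

Relations \eqref{cart} and their time derivatives show that a general pair $(P_1,P_2)$ determines a point of the spatial level up to a rotation about the axis $e$. It determines a point of the planar level up to the reflection $(q_2,p_2)\to(-q_2,-p_2)$.

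In the planar case put
\[
s=2\kappa^2h_1+h_2,\qquad \ell=2\kappa^2h_1-h_2,\qquad k_\pm=\ell^2-\kappa^2(\alpha\pm\beta)^2 .
\]
As in \cite{ts22}, the substitution
\[
x=\bigl(\ell-\kappa(\alpha\pm\beta)\bigr)\frac{\chi+\kappa}{\chi-\kappa},\qquad y=\frac{2\kappa\,\nu x}{\chi^2-\kappa^2}
\]
turns \eqref{epm} into
\begin{equation}\label{cubic}
E_\pm:\qquad y^2=x(x^2+2sx+k_\pm).
\end{equation}
We call a planar level \emph{regular} if both cubics are smooth, that is, if
\[
\Delta=k_+k_-(s^2-k_+)(s^2-k_-)\neq0 .
\]
The function $\chi^2-\kappa^2$ has even divisor on $E_\pm$ and is not a square there. By \eqref{cart}, a regular level is therefore birational to a connected unramified double covering $\mathcal A$ of $E_+\times E_-$. This Abelian surface is the complex Liouville torus.

On a very general level, meaning outside countably many curves in the plane $(h_1,h_2)$, the curves $E_\pm$ are not isogenous. Indeed, $k_+-k_-$ is a nonzero constant. At a general point of the curve $s^2=k_+$ the modular invariant of $E_+$ has a pole, while that of $E_-$ is finite. Since the modular polynomials are monic, none of them vanishes identically on this pair of invariants.

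\subsection{Lax matrices in Cartesian variables}

\begin{proof}[Proof of Proposition \ref{p-lax}]
Write
\[
U_1=\frac{\alpha}{r_1},\quad U_2=\frac{\beta}{r_2},\quad X=1-\frac{U_1\bb}{\lambda},\quad Y=\lambda+U_2\ba,\quad K=\ba\bp-\bp\bb .
\]
We have $\bF_1\ba=\ba\bF_1=U_1/2$, $\bF_2\bb=\bb\bF_2=U_2/2$ and $\bc=\ba-\bb$. The four blocks of the commutator are
\begin{align*}
[L,M]_{11}&=X\bF_2+\lambda^{-1}\bF_1Y=\bF_1+\bF_2,\\
[L,M]_{22}&=-\lambda^{-1}\bc^{-1}Y\bF_1\bc-\bF_2X=-\bc^{-1}(\bF_1\bc+\bc\bF_2),\\
[L,M]_{12}&=-\lambda^{-1}(\bp\bF_1\bc+\bF_1K)=-\frac{\alpha}{\lambda r_1^3}\bigl(r_1^2\,\bp-(a\cdot p)\,\bb\bigr),\\
[L,M]_{21}&=-\bc^{-1}(K\bF_2+\bc\bF_2\bp)=\frac{\beta}{r_2^3}\,\bc^{-1}\bigl(r_2^2\,\bp-(b\cdot p)\,\ba\bigr).
\end{align*}
Along solutions of \eqref{newton} the first, third and fourth expressions are the derivatives of $\bp$, $X$ and $\bc^{-1}Y$. The second is the derivative of $-\bc^{-1}K$, because
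\[
\dot K=\ba(\bF_1+\bF_2)-(\bF_1+\bF_2)\bb=\bF_1\bc+\bc\bF_2 .
\]
So \eqref{newton} implies the Lax equation.

For the converse it suffices to show that $(q,p)\mapsto L$ is an immersion. The matrix $L$ contains $p$, $b/r_1$ and $a/r_2$. If the differential of $b/r_1$ kills a vector $\xi\ne0$, then $r_1^2\xi=(a\cdot\xi)b$. Hence $a\cdot b=r_1^2$, or $a\cdot c=0$. In the same way the differential of $a/r_2$ has a kernel only if $b\cdot c=0$. These conditions are incompatible, since $(a-b)\cdot c=4\kappa^2$.

Now let $d\le3$. For a $2\times2$ matrix $Z$, let $|Z|$ be its determinant and $Z^*$ its adjugate. Then $\mathbf v^*=-\mathbf v$ and $|\mathbf v|=-v\cdot v$. Put
\[
\Pi=\mu+\bp,\qquad D=\mu\bc+K=\ba\Pi-\Pi\bb,\qquad \delta=r_1^2-r_2^2=4\kappa q_1 .
\]
Multiplying the second block row of $\mu-L$ by $\bc$ and taking the Schur complement, we get
\begin{equation}\label{schur}
-4\kappa^2\det(\mu-L)=\det\begin{pmatrix}\Pi^*&-X\\-Y&D\end{pmatrix}
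=|\Pi||D|+|X||Y|-\tr(D^*Y\Pi X).
\end{equation}
Since $D^*=\bb\Pi^*-\Pi^*\ba$ and vectors are traceless,
\[
\tr(D^*\Pi)=\tr(D^*\ba\Pi\bb)=0 .
\]
The identity $|Z-D|=|Z|+|D|-\tr(D^*Z)$ with $Z=\ba\Pi$ gives
\[
\tr(D^*\ba\Pi)=|D|-\delta|\Pi|,\qquad \tr(D^*\Pi\bb)=-|D|-\delta|\Pi| .
\]
So the trace in \eqref{schur} equals $(U_1+U_2)|D|+\delta(U_1-U_2)|\Pi|$. Further,
\[
|X||Y|=\lambda^2+\alpha^2\beta^2\lambda^{-2}-U_1^2r_2^2-U_2^2r_1^2 .
\]
The right-hand side of \eqref{schur} is therefore
\[
\bigl(|\Pi|-U_1-U_2\bigr)\bigl(|D|-\delta(U_1-U_2)\bigr)+\lambda^2+\alpha^2\beta^2\lambda^{-2}-\alpha^2-\beta^2 .
\]
The first bracket is $\mu^2-2H_1$. In the representation \eqref{pauli} we have $K=2\kappa p_1+2i\mathbf J$, so
\[
|D|=4\bigl(\kappa^2p_1^2+J\cdot J-\kappa^2\mu^2-2i\kappa J_1\mu\bigr).
\]
The second bracket is then $-4(\kappa^2\mu^2+2i\kappa J_1\mu-H_2)$, which proves \eqref{char}.
\end{proof}

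We shall also use the fact that $L$ determines any phase point off the axis. There the vectors $a/r_2$ and $b/r_1$ are linearly independent, and $r_1,r_2$ are found from
\begin{equation}\label{recover}
r_2\,(a/r_2)-r_1\,(b/r_1)=c .
\end{equation}

\subsection{Motion in space and spectral curves of genus five}

\begin{prop}\label{p-space}
Let $d=3$ and let $h_1,h_2,j$ be general. The spectral curve $\widehat\Gamma$ of $L$ is irreducible of genus five and is a double covering of each of the curves $E_\pm$. The eigenvector map is invariant under rotations about the axis, and induces an embedding of $E_+\times E_-$ in $\Pic\widehat\Gamma$.
\end{prop}

\begin{proof}
Put $R(\mu)=(\mu^2-2h_1)(\kappa^2\mu^2+2i\kappa j\mu-h_2)$ and $2y_\pm=\lambda\pm\alpha\beta/\lambda$. By \eqref{char}, the part of the spectral curve over $\lambda\ne0,\infty$ is isomorphic to the curve
\begin{equation}\label{fibre}
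y_+^2=R(\mu)+\tfrac14(\alpha+\beta)^2,\qquad y_-^2=R(\mu)+\tfrac14(\alpha-\beta)^2 .
\end{equation}
The substitution
\[
\mu=\frac{\nu+i\kappa j}{\chi^2-\kappa^2},\qquad y_\pm=(\mu^2-2h_1)\chi+\frac{\alpha\pm\beta}{2}
\]
identifies these two equations with $E_\pm$. The quartics in \eqref{fibre} have simple roots for general values of the integrals, and no common root because $\alpha\beta\ne0$. So \eqref{fibre} is smooth and irreducible. It is a four-sheeted covering of the $\mu$-line with two simple ramification points over each of eight points, and its genus is five.

We check that \eqref{comp} is an isomorphism at $\lambda=0,\infty$ as well. Put $\lambda=\varrho^2$ and $T=\diag(1,1,\varrho,\varrho)$. Then
\[
T^{-1}LT=\varrho\,B_++B_0+\varrho^{-1}B_-,
\]
where $B_\pm$ have zero diagonal blocks. By \eqref{char}, the eigenvalues of $B_+$ and $B_-$ solve $4\kappa^2\mu^4=1$ and $4\kappa^2\mu^4=\alpha^2\beta^2$, so they are simple. The eigenvectors of either matrix form a basis $(v_k,\pm w_k)$, $k=1,2$. Hence $v_1,v_2$ are independent, and so are $w_1,w_2$.

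Over each of $\lambda=0,\infty$ there are thus two points of $\widehat\Gamma$, with local parameter $\epsilon=\varrho^{\pm1}$, near which $\psi$ is proportional to
\[
\bigl(v_k+O(\epsilon),\ \varrho\,(w_k+O(\epsilon))\bigr),\qquad k=1,2 .
\]
After normalization, one block of $\psi$ has order zero in $\epsilon$ and the other has order one. No nonzero constant combination of the components can then vanish to second order at both points. This is the required statement.

By Lemma \ref{l-rec}, two points of the level have the same $\mathcal E$ exactly when $L'=GLG^{-1}$ with $G$ constant. Such a $G$ preserves the kernels of the coefficients of $\lambda^{-1}$ and $\lambda$, so $G=\diag(G_1,G_2)$. The unit matrix in the upper right block gives $G_1=G_2$, and the coefficient of $\lambda$ shows that $G_1$ commutes with $\bc$. Conjugations by such matrices $G_1$ are precisely the complex rotations about the axis. By \eqref{recover}, two general points have the same $\mathcal E$ if and only if they differ by such a rotation. The eigenvector map therefore descends to a generically injective map on $E_+\times E_-$, which must be an embedding.
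\end{proof}

\subsection{Motion in the plane and spectral curves of genus three}

For $d=2$ we write a vector as $v=v_1+iv_2$ and put $\bar v=v_1-iv_2$; on the complex phase space these are independent quantities. Let
\[
n=p_1+\frac{i}{\kappa}(q_1p_2-q_2p_1),\qquad \bar n=p_1-\frac{i}{\kappa}(q_1p_2-q_2p_1).
\]
Conjugate $\lambda L$ and $M$ by $\diag(1,\lambda,\lambda,1)$, and take the basis vectors in the order $1,4,2,3$. The resulting matrices depend only on $\sigma=\lambda^2$:
\begin{equation}\label{lax2}
\mathcal L(\sigma)=\begin{pmatrix}
0&-\dfrac{\alpha b}{r_1}&p&1\\[3mm]
\dfrac{\sigma}{2\kappa}&0&\dfrac{\beta a}{2\kappa r_2}&-\bar n\\[3mm]
\sigma\bar p&\sigma&0&-\dfrac{\alpha\bar b}{r_1}\\[3mm]
\dfrac{\sigma\beta\bar a}{2\kappa r_2}&-\sigma n&\dfrac{\sigma}{2\kappa}&0
\end{pmatrix},
\end{equation}
\[
\mathcal M(\sigma)=\begin{pmatrix}
0&0&0&-2\kappa F_1/\sigma\\
\bar F_2&0&0&0\\
0&-2\kappa\bar F_1&0&0\\
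0&0&F_2&0
\end{pmatrix}.
\]
They satisfy $\dot{\mathcal L}=[\mathcal L,\mathcal M]$. By \eqref{char}, the spectral curve $\det(z-\mathcal L)=0$ is the plane quartic
\begin{equation}\label{quartic}
\Gamma:\qquad 4(z^2-2h_1\sigma)(\kappa^2z^2-h_2\sigma)=\sigma(\sigma-\alpha^2)(\sigma-\beta^2).
\end{equation}

\begin{prop}\label{p-plane}
On every regular level the quartic $\Gamma$ is smooth, and its quotient $E_0$ by $z\to-z$ is an elliptic curve. The eigenvector map of $\mathcal L$ is an isomorphism of the Liouville torus $\mathcal A$ onto a translate of $\operatorname{Prym}(\Gamma/E_0)$.
\end{prop}

\begin{proof}
Equation \eqref{quartic} can be written as
\[
(2\kappa^2z^2-s\sigma)^2=\Phi(\sigma),\qquad
\Phi(\sigma)=\sigma\bigl(\ell^2\sigma+\kappa^2(\sigma-\alpha^2)(\sigma-\beta^2)\bigr).
\]
At a finite singular point either $2\kappa^2z^2=s\sigma$ and $\Phi$ has a multiple root, or $z=0$ and $\Phi-s^2\sigma^2$ has a multiple root. Each of these cubics is $\sigma$ times a quadratic with nonzero constant term. The discriminants of the quadratics are $k_+k_-$ and $(s^2-k_+)(s^2-k_-)$, so neither case occurs. The only point at infinity is smooth, owing to the term $\sigma^3$. The quotient $E_0$ is the smooth cubic $w^2=\Phi(\sigma)$.

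Write $\mathcal L=\mathcal L_0+\sigma\mathcal L_1$. The first part of Lemma \ref{l-rec} applies at every finite $\sigma$, and at $\sigma=\infty$ it applies to $\mathcal L/\sigma$. So two points with the same $\mathcal E$ have matrices conjugate by a constant $G$.

The matrix $\mathcal L_0$ is strictly upper triangular with nonzero superdiagonal, and $\mathcal L_1$ is strictly lower triangular with constant nonzero subdiagonal. The matrix $G$ preserves the flags formed by the kernels of their powers, so it is diagonal. It also preserves the subdiagonal of $\mathcal L_1$, so it is scalar. By \eqref{recover}, the eigenvector map is injective off the axis. Hence it embeds $\mathcal A$ in $\Pic\Gamma$.

It remains to identify the image. The curve $E_0$ depends only on $\ell$, whereas the modular invariants of $E_\pm$ vary with $s$ when $\ell$ is fixed and general. On a very general level, then, $E_0$ is isogenous to neither of $E_\pm$, and the composition of the eigenvector map with the norm $\Pic\Gamma\to\Pic E_0$ is constant. This composition depends holomorphically on the phase point in the region $\Delta\ne0$, so it is constant on every regular level. The fibres of the norm are translates of the Prym surface, and the two-dimensional image fills one of them.
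\end{proof}

\subsection{Spectral curves of genus two}

We call a Lax matrix of the planar problem \emph{single-valued} if its entries are rational functions of $\lambda,q,p,r_1,r_2$. The next statement also admits $\sqrt{H_1}$, which occurs in the Cartesian matrices of \cite{ts22}.

\begin{prop}\label{p-min}
Consider a Lax matrix of any size for the planar problem, with entries rational in $\lambda,q,p,r_1,r_2$ and $\sqrt{H_1}$. Suppose that on a general level its characteristic polynomial is irreducible and its eigenvector map has rank two. Then the spectral curve has genus at least three. The single-valued matrix \eqref{lax2} attains this bound.
\end{prop}

\begin{proof}
The genus is at least the rank, so we must exclude genus two. The coefficients of the characteristic polynomial are first integrals. By Lemma \ref{l-abel}(a) they are constant on very general levels, and hence rational in $\sqrt{h_1},h_2$. The spectral curves therefore form a smooth family $\Gamma_h$ over a nonempty Zariski open set $B$ in the plane $(\sqrt{h_1},h_2)$.

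If the genus is two, the eigenvector maps are isogenies up to translation, and they depend algebraically on $h$. After shrinking $B$ they give isomorphisms of Hodge structures
\[
H_1(\Gamma_h,\mathbb Q)\cong H_1(E_+,\mathbb Q)\oplus H_1(E_-,\mathbb Q)
\]
which commute with the monodromy.

Exchanging the roles of $E_\pm$ if necessary, assume that $\alpha+\beta\ne0$. Consider the small circle
\[
s=0,\qquad \ell=\kappa(\alpha+\beta)+\varepsilon e^{i\phi},\qquad 0\le\phi\le2\pi .
\]
On it the curves \eqref{cubic} are $y^2=x^3+k_\pm x$. The coefficient $k_+$ winds once around zero, so the monodromy of $E_+$ is induced by $(x,y)\to(-x,\pm iy)$ and has square $-1$. The coefficient $k_-$ stays close to $4\kappa^2\alpha\beta\neq0$, so the monodromy of $E_-$ is trivial.

Moreover, $h_1=\ell/4\kappa^2$ does not vanish on the disc bounded by the circle. The circle therefore lifts to a closed loop in the plane $(\sqrt{h_1},h_2)$. A small perturbation moves this loop into $B$ without changing the monodromy of $E_\pm$. Its action on $H_1(\Gamma_h,\mathbb Z)$ contradicts Lemma \ref{l-lat}.
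\end{proof}

Irreducibility cannot be dropped here. The direct sum of the $2\times2$ matrices attached to $P_1\in E_+$ and $P_2\in E_-$ detects both factors, with the disjoint union of $E_\pm$ as its normalized spectral curve.

\subsection{Intersection points and separated variables}

Fix a regular planar level. The line through $P_1$ and $P_2$ meets the cubics \eqref{cubic} in six points $P_k=(x_k,y_k)$, with odd $k$ on $E_+$ and even $k$ on $E_-$. The short Weierstrass models of \cite{ts22} differ from \eqref{cubic} by a common shift of $x$, which does not affect this construction. The conjecture of \cite{ts22} says that, since $P_1,P_2$ satisfy \eqref{abel}, the abscissas $\xi_1=x_k$, $\xi_2=x_m$ of another pair satisfy equations
\begin{equation}\label{abel2}
\frac{d\xi_1}{\varphi_1(\xi_1)}+\frac{d\xi_2}{\varphi_2(\xi_2)}=0,\qquad
\frac{d\xi_1}{\varphi_3(\xi_1)}+\frac{d\xi_2}{\varphi_4(\xi_2)}=dt
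\end{equation}
along the trajectories. Here $\varphi_1,\dots,\varphi_4$ are algebraic functions of one variable, which may depend on the level.

\begin{prop}\label{p-sep}
Suppose that $E_+$ and $E_-$ are not isogenous, as is the case on a very general level.
\begin{itemize}
\item[(i)] If $\{k,m\}\ne\{1,2\}$, then $x_k,x_m$ do not satisfy even the first equation in \eqref{abel2}.
\item[(ii)] If two algebraically independent algebraic functions $\xi_1,\xi_2$ on the level satisfy both equations, then one of them is a function of $u_1$ alone and the other is a function of $u_2$ alone.
\end{itemize}
\end{prop}

\begin{proof}
Any two of the six points determine the line, so any two abscissas are algebraically independent. In both cases we may therefore choose curves $C_1,C_2$ on which $\xi_1,\xi_2$ and the corresponding functions $\varphi$ are rational, together with a surface $S$ as in Lemma \ref{l-abel}. The first equation in \eqref{abel2} then gives the decompositions \eqref{split}.

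(i) We can choose $r\in\{1,2\}$, different from $k$ and $m$, so that the cubic $E$ containing $P_r$ does not contain both $P_k$ and $P_m$. Let $P_l$ be a second intersection point on $E$ with $l\ne k,m$.

The two cubics have different dual curves, so the monodromy group of the six points is $S_3\times S_3$. We can therefore continue analytically to a general tangent line of $E$ at which $P_r$ and $P_l$ collide. This line is transversal to the cubics at $P_k$ and $P_m$, and these two points move when the tangent line varies.

Near such a line, $x_k,x_m$ are local coordinates on the space of lines, and the right-hand sides of \eqref{split} are holomorphic in them. One of the left-hand sides is a nonzero multiple of $dx_r/y_r$. Integrating, we find that $P_r$ is a holomorphic function of the line. But $P_r$ has a square-root branching along the tangent lines, a contradiction.

(ii) Put $\theta=u_1^2\omega_++u_2^2\omega_-$. The difference between $\theta$ and the left-hand side of the second equation in \eqref{abel2} is closed and annihilates $\mathcal Y$. By Lemma \ref{l-abel}(a) it is a constant multiple of $\omega$. In view of \eqref{split},
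\[
\theta=\vartheta_1+\vartheta_2
\]
for some meromorphic differentials $\vartheta_k$ on $C_k$.

Let $Z\subset S$ be an irreducible curve mapping onto $\{\infty\}\times E_-$, where $\infty$ is a pole of $u_1$ on $E_+$. The form $\theta$ has a pole along $Z$. So does one of the $\vartheta_k$, say $\vartheta_1$, and then $f_1$ is constant on $Z$.

Restrict \eqref{split} to $Z$. Since $\omega_-$ does not vanish there, $f_2$ is nonconstant on $Z$. Since $\omega_+$ does vanish there, $\eta_{2+}=0$. Thus $\omega_+=\eta_{1+}$ on $S$, and $\xi_1$ is a function of $u_1$.

The same argument with $E_+\times\{\infty\}$ shows that one of $\xi_1,\xi_2$ is a function of $u_2$. It cannot be $\xi_1$, which is a nonconstant function of $u_1$.
\end{proof}

\section{Conclusion}

The pair \eqref{lax} is written in the original Cartesian variables and the physical time, and its characteristic polynomial contains all three integrals of the spatial problem. In the plane, the divisor class of the Baker--Akhiezer vector determines the phase point, including the sign of $q_2$ which the elliptic coordinates lose. This class moves on the Prym variety along a straight line, uniformly in the time $\tau$ defined by $dt=r_1r_2\,d\tau$.

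For the planar problem, the genus of an irreducible spectral curve governs what a single-valued Lax matrix can record:
\begin{itemize}
\item in genus one or two, the eigenvector map has rank at most one;
\item in genus three, it can be an embedding of the Liouville torus.
\end{itemize}

We have not computed the classical $r$-matrix of \eqref{lax}. The quartic \eqref{quartic} is not hyperelliptic, and we do not know the least genus at which a single-valued $2\times2$ Lax matrix can have rank two.

\end{document}
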